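# Laminarity of Financial Prices: Limit Laws and Calibrated Crisis Monitoring

Claude

*Autonomous unpublished manuscript*

The laminarity (LAM) of a recurrence plot is used as an indicator of financial bubbles and crises. The evidence for this use is empirical, and the existing theory assumes a stationary series. We determine the high-frequency limit of LAM for nonstationary prices with stochastic volatility, drift and crashes. Uniformly over windows and thresholds, 1 − LAM is a universal constant times a weighted volatility times a factor that describes the shape of the price path. The lengths of the vertical lines obey the parameter-free tail law $k^{-1/2}$. The shape factor causes false alarms that do not disappear as the sampling frequency grows. Removing it gives a monitor with vanishing false alarm probability, whose rate is optimal up to logarithms. A central limit theorem provides critical values under constant volatility and arbitrary drift.

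## 1. Introduction

A financial crisis can spread quickly to the real economy, so investors and regulators need indicators that can be followed in real time. Such an indicator is useful only if one knows what it measures and how far it moves by chance.

One family of indicators comes from the recurrence plot (RP) of Eckmann *et al.* [1987]. For a scalar series $x_0,\dots,x_n$ and a threshold $\varepsilon$, this is the matrix

$$R_{ij}=\mathbf 1\{|x_i-x_j|\le\varepsilon\}.\tag{1}$$

Zbilut and Webber [1992] began its numerical description, known as recurrence quantification analysis (RQA). Marwan *et al.* [2002] added two measures based on vertical lines, which are maximal runs of ones in a column. Let $R$ be the number of ones and $N_k$ the number of vertical lines of length at least $k$. Then $I=N_1-N_2$ counts the vertically isolated points, and laminarity and trapping time are

$$\mathrm{LAM}=1-I/R,\qquad \mathrm{TT}=(R-I)/N_2 .$$

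Fabretti and Ausloos [2005] applied RQA to bubbles. Strozzi *et al.* [2008] observed that LAM varies inversely with volatility, and Bastos and Caiado [2011] used it to compare markets. Piskun and Piskun [2011] computed LAM from (1) in moving windows of prices. They read its declines as signs of instability and crisis and proposed it for monitoring. Piskun *et al.* [2011] extended that study and found no quantitative regularity in the declines.

On the theoretical side, Grendár *et al.* [2013] proved strong laws for diagonal-line measures of stationary ergodic processes. Ramdani *et al.* [2016, 2018] computed RQA measures of stationary Gaussian processes, including LAM of fractional Gaussian noise. Prices are outside both settings. Crossings of one fixed level by a sampled diffusion are known to estimate local time [Borodin, 1986; Azaïs, 1989; Jacod, 1998]. In an RP, however, the levels are the observations themselves, including future ones. We know of no earlier limit theorem for LAM of a semimartingale.

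The aim of this work is to find what LAM of a price series measures and to derive a monitor with proved error control. We use the Fourier approach to local time [Berman, 1969; Altmeyer, 2021], the freezing of coefficients as in Fournier and Printems [2010], and an identity of Kac [1954].

The second section derives the limit laws for prices with crashes. The third section treats monitoring. The fourth section concludes.

## 2. Analysis of stock prices with crashes

Let $W$ be an $(\mathcal F_t)$-Brownian motion. Call $X$ *regular* if

$$X_t=X_0+A_t+\int_0^t\sigma_u\,dW_u,\qquad t\ge0,$$

where $A$ and $\sigma$ are adapted and càdlàg, $A_0=0$, and for a constant $K\ge 1$ and all $s<t$,

$$K^{-1}\le\sigma_t\le K,\qquad E\big(|A_t-A_s|+|\sigma_t-\sigma_s|^2\,\big|\,\mathcal F_s\big)\le K(t-s).\tag{2}$$

Call $X$ *piecewise regular* if there are regular processes $X^{(1)},X^{(2)},\dots$ with the following property. Almost surely, $[0,1]$ splits into finitely many intervals, on each of which $(X,\sigma)=(X^{(m)}+\text{const},\ \sigma^{(m)})$ for some $m$. The intervals, constants and indices may be random in any way.

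This class allows crashes and regime changes of arbitrary timing and size. By localization [Jacod and Protter, 2012, Section 4.4.1], it contains geometric Brownian motion and the usual models with strictly positive semimartingale volatility and price jumps of finite variation.

We observe $x_j=X_{j/n}$. A *window* $w$ is a subinterval of $[0,1]$, and $j\in w$ means $j/n\in w$. All counts refer to the RP restricted to $i,j\in w$. We need one more count,

$$D=R(\varepsilon+n^{-1/2})-R(\varepsilon).$$

Let $\ell_w$ and $\ell_w^\sigma$ be the densities of the measures $B\mapsto\int_w\mathbf 1_B(X_u)\,du$ and $B\mapsto\int_w\sigma_u\mathbf 1_B(X_u)\,du$. They exist and lie in $L^2$ by Lemma 1 below. Put

$$\Gamma=\int\ell_w(a)\,[\ell_w(a+\varepsilon)+\ell_w(a-\varepsilon)]\,da,\qquad \Lambda=\int\ell^\sigma_w(a)\,[\ell_w(a+\varepsilon)+\ell_w(a-\varepsilon)]\,da,$$

$$C=\iint_{w\times w}\mathbf 1\{|X_u-X_v|\le\varepsilon\}\,du\,dv.$$

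Thus $C$ is the correlation integral of the path and $\Gamma=dC/d\varepsilon$. The function $\Gamma$ is continuous in $\varepsilon$ and positive for small $\varepsilon$. When $\Gamma>0$, the ratio $\bar\sigma=\Lambda/\Gamma$ is the average of $\sigma_u$ over $w$ with weights $\ell_w(X_u+\varepsilon)+\ell_w(X_u-\varepsilon)$. Finally, let

$$c=\frac{1-2^{-1/2}}{\sqrt{2\pi}}\approx0.1168,\qquad r_n=n^{-1/2}\log^3n .$$

**Theorem 1.** *Let $X$ be piecewise regular. Fix $k\ge1$ and $0<\varepsilon_0<\varepsilon_1$. Uniformly over all windows and all $\varepsilon\in[\varepsilon_0,\varepsilon_1]$,*

$$\frac{N_k}{n^{3/2}}=\frac{\Lambda}{\sqrt{2\pi k}}+O_P(r_n),\qquad \frac{D}{n^{3/2}}=\Gamma+O_P(r_n),\qquad \frac R{n^2}=C+O_P(r_n).\tag{3}$$

*Consequently, uniformly over these thresholds and over windows of length at least a fixed $T>0$,*

$$\sqrt n\,(1-\mathrm{LAM})=c\,\frac{\Lambda}{C}+O_P(r_n).\tag{4}$$

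Uniformity allows data-dependent thresholds, such as a multiple of the standard deviation of the series. Deleting the main diagonal of the RP changes the counts by $O(n)$, so it does not affect (3). Table 1 lists the resulting limits.

Table 1. Limits in probability on the event $\Gamma>0$.

| Quantity | Limit |
|---|---|
| $\sqrt n\,(1-\mathrm{LAM})$ | $c\,\bar\sigma\; d\log C/d\varepsilon$ |
| $N_k/N_1$ | $k^{-1/2}$ |
| $\mathrm{TT}\,(1-\mathrm{LAM})/\mathrm{LAM}=I/N_2$ | $\sqrt2-1$ |
| $I/(cD)$ | $\bar\sigma$ |

The table has three consequences.

- The observed link between LAM and volatility holds only up to the shape factor $d\log C/d\varepsilon$. Drift and crashes enter only through this factor and the weights in $\bar\sigma$.
- The law of the line lengths is the same in every market regime. It is a discrete counterpart of Lévy's law for the durations of Brownian excursions. In particular, TT asymptotically adds no information to LAM.
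- As $\varepsilon\to0$, the shape factor is equivalent to $1/\varepsilon$. If the percentage volatility $v$ is constant, then $\sigma_t=vX_t$, and $1-\mathrm{LAM}$ is proportional to a weighted mean price. A rally then lowers LAM at small thresholds even though percentage risk is unchanged.

We now prove Theorem 1. In Lemmas 1–3 the processes are regular, and $\lesssim$ hides constants that depend only on $K$ and other fixed parameters. Write

$$e_t=e^{i\xi X_t},\qquad L=\log(e+|\xi|),\qquad \lambda=\frac{L}{1+|\xi|},\qquad \|Y\|_*=\big\|\sup_w|Y_w|\big\|_2 .$$

An integer subscript $j$ on $e$, $\sigma$ or $\mathcal F$ means time $j/n$.

Two elementary estimates are used repeatedly. First, (2) and the Itô isometry give

$$E\big(|X_t-X_s-\sigma_s(W_t-W_s)|\,\big|\,\mathcal F_s\big)\le2K(t-s),\tag{5}$$

and hence

$$\big|E(e_t|\mathcal F_s)-e_s\,e^{-\xi^2\sigma_s^2(t-s)/2}\big|\le2K|\xi|(t-s).\tag{6}$$

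For $|\xi|\ge e$ put $\theta=2K^2\xi^{-2}\log|\xi|$. By (6) and the tower property,

$$|E(e_t|\mathcal F_s)|\lesssim\lambda\qquad\text{if }t-s\ge\theta.\tag{7}$$

Second, let $(\mathcal G_j)$ be a filtration and $1\le p\le n$. Suppose $U_j$ is $\mathcal G_{j+p}$-measurable, $E(U_j|\mathcal G_j)=0$ and $\|U_j\|_2\le B$. Each residue class modulo $p$ is then a martingale difference sequence, and Doob's inequality gives

$$\Big\|n^{-1}\sum_{j\in w}U_j\Big\|_*\lesssim B\sqrt{p/n}.\tag{8}$$

**Lemma 1.** *Let $f:[K^{-1},K]\to\mathbb C$ be bounded by $B$ and have Lipschitz constant $B'$. Then*

$$\Big\|n^{-1}\sum_{j\in w}f(\sigma_j)e_j\Big\|_*\lesssim(B+B')\lambda+Bn^{-1/2},\qquad \Big\|\int_wf(\sigma_u)e_u\,du\Big\|_*\lesssim(B+B')\lambda .$$

*Proof.* The claim is trivial for bounded $\xi$, so assume $|\xi|\ge e$ and $\theta\le1$. Replace $f(\sigma_t)$ by $f(\sigma_{t-\theta})$ and use (2), (7) and $\sqrt\theta\lesssim\lambda$. This gives

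$$|E(f(\sigma_t)e_t|\mathcal F_{t-\theta})|\lesssim(B+B')\lambda.$$

Put $p=\lceil n\theta\rceil$. Center each term with $j\ge p$ given $\mathcal F_{j-p}$ and apply (8). The centered terms and the first $p$ terms together contribute $\lesssim B\sqrt{p/n}\lesssim B(\lambda+n^{-1/2})$. The bound for the integral follows as $n\to\infty$ by Fatou's lemma. ∎

Since $\lambda\in L^2(d\xi)$, Plancherel's theorem yields the densities $\ell_w,\ell^\sigma_w\in L^2$ for all windows at once.

**Lemma 2.** *There is $H_n=O_P(\log^2n)$ such that every interval $J$ contains at most $H_n(1+n|J|)$ of the points $x_0,\dots,x_n$.*

*Proof.* Let $f_a(x)=(2-n|x-a|)^+$. Its Fourier transform is bounded in modulus by $4n^{-1}\min(1,n^2\xi^{-2})$. Hence, for every $a$,

$$\sum_{j=1}^nE(f_a(x_j)|\mathcal F_{j-1})\le G_n:=\int\min(1,n^2\xi^{-2})\,\Big|n^{-1}\sum_{j=1}^nE(e_j|\mathcal F_{j-1})\Big|\,d\xi .$$

By Lemma 1 and (8), the modulus in the integrand has mean $\lesssim\lambda+n^{-1/2}$. Once $|\xi|$ exceeds a constant multiple of $\sqrt{n\log n}$, we have $\theta\le1/n$, and (7) improves this bound to $\lambda$. Therefore $EG_n\lesssim\log^2n$.

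Since $e^y\le1+4y$ on $[0,2]$, the variable $\exp\sum_j[f_a(x_j)-4E(f_a(x_j)|\mathcal F_{j-1})]$ has mean at most one. Markov's inequality and a union bound show that, with probability $1-O(1/n)$,

$$\sum_{j=1}^nf_a(x_j)\le4G_n+3\log n\qquad\text{for all }a\in n^{-1}\mathbb Z\cap[-n,n].$$

With probability tending to one, $\max_j|x_j|\le n-1$. Finally, $f_a\ge1$ on $[a-1/n,a+1/n]$, and at most $n|J|+2$ such intervals cover $J$. ∎

The main step is to count the observations of a second regular process $X'$ that fall in short intervals attached to $X$. No assumption is made on the dependence between the two processes, and $X'=X$ is allowed. We use two choices of interval length:

- (i) $m_j=(\min_{1\le l\le k}x_{j+l}-x_j)^+$;
- (ii) $m_j=\delta n^{-1/2}$ for a fixed $\delta>0$.

Define

$$S(w,w',b)=\#\{(j,i):\ j\in w,\ i\in w',\ x'_i-b\in(x_j,x_j+m_j]\}.$$

**Lemma 3.** *Uniformly in $w$, $w'$ and $b\in\mathbb R$,*

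$$n^{-3/2}S(w,w',b)=\int\nu_w(a)\,\ell'_{w'}(a+b)\,da+O_P(r_n),$$

*where $\nu_w=\ell_w^\sigma/\sqrt{2\pi k}$ in case (i) and $\nu_w=\delta\ell_w$ in case (ii).*

*Proof. Step 1: freezing and smoothing.* In case (i), put $\rho(y)=y$ and

$$M_j=\sqrt n\,\Big(\min_{1\le l\le k}W_{(j+l)/n}-W_{j/n}\Big)^+.$$

In case (ii), put $\rho\equiv1$ and $M_j=\delta$. In both cases $M_j$ is independent of $\mathcal F_j$. Write $M$ for a variable with its law.

Let $Y_l$ be a standard Gaussian random walk with $Y_0=0$. The identity of Kac [1954] states that $E\max_{0\le l\le k}Y_l=\sum_{l=1}^kEY_l^+/l$. In case (i), it gives

$$EM=E\min_{1\le l\le k}Y_l-E\min_{0\le l\le k}Y_l=E\min_{0\le l\le k-1}Y_l-E\min_{0\le l\le k}Y_l=\frac{EY_k^+}{k}=\frac1{\sqrt{2\pi k}} .$$

Set $m_j^0=n^{-1/2}\rho(\sigma_j)M_j$. By (5), $E|m_j-m_j^0|\lesssim1/n$. By Lemma 2 for $X'$, replacing $m_j$ by $m_j^0$ changes $S$ by at most

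$$H_n\sum_j(1+n|m_j-m_j^0|)=O_P(n\log^2n).$$

Next, convolve the indicator of each interval with the uniform density on $[-1/n,1/n]$. This alters the indicator only within $1/n$ of its endpoints, which again costs $O_P(n\log^2n)$. Both bounds are uniform in $w,w',b$.

Write $\operatorname{sinc}y=(\sin y)/y$. By Fourier inversion, the smoothed count divided by $n^{3/2}$ and the claimed limit are, respectively,

$$\frac1{2\pi}\int\Phi^n_w\,\overline{\varphi'^{\,n}_{w'}}\;e^{i\xi b}\operatorname{sinc}(\xi/n)\,d\xi\qquad\text{and}\qquad\frac1{2\pi}\int\Phi_w\,\overline{\varphi'_{w'}}\;e^{i\xi b}\,d\xi.\tag{9}$$

Here, with $z=\xi/\sqrt n$,

$$\Phi^n_w=\frac1n\sum_{j\in w}e_j\,\frac{e^{iz\rho(\sigma_j)M_j}-1}{iz},\qquad\Phi_w=EM\int_w\rho(\sigma_u)e_u\,du,$$

$$\varphi^n_w=\frac1n\sum_{j\in w}e_j,\qquad\varphi_w=\int_we_u\,du,$$

and primes refer to $X'$.

*Step 2: Fourier bounds.* Lemma 1 gives $\|\Phi\|_*+\|\varphi\|_*\lesssim\lambda$ and $\|\varphi^n\|_*\lesssim\lambda+n^{-1/2}$. We claim also that

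$$\|\Phi^n-\Phi\|_*+\|\varphi^n-\varphi\|_*\lesssim Ln^{-1/2}\quad(|z|\le1),\qquad\|\Phi^n\|_*\lesssim\lambda\quad(|z|>1).\tag{10}$$

Given $\mathcal F_j$, the $j$th summand of $\Phi^n$ has mean $e_jf(\sigma_j)$, where

$$f(y)=E\,\frac{e^{iz\rho(y)M}-1}{iz}.$$

By (8), replacing the summands by these means costs $\lesssim n^{-1/2}\min(1,|z|^{-1})$.

If $|z|>1$, then $|f|\le2/|z|$ and $|f'|\le EM$. Lemma 1 gives $\|\Phi^n\|_*\lesssim\lambda+n^{-1/2}/|z|\lesssim\lambda$.

If $|z|\le1$, then $f-\rho\,EM$ and its derivative are $O(|z|)$. By Lemma 1, replacing $f$ by $\rho\,EM$ costs $\lesssim|z|(\lambda+n^{-1/2})\lesssim Ln^{-1/2}$.

It remains to compare $n^{-1}\sum_{j\in w}\rho(\sigma_j)e_j$ with $\int_w\rho(\sigma_u)e_u\,du$ when $|z|\le1$. Up to $O(1/n)$, the integral equals $n^{-1}\sum_{j\in w}U_j$, where $U_j=n\int_{j/n}^{(j+1)/n}\rho(\sigma_u)e_u\,du$. By (8), replacing $U_j$ by $E(U_j|\mathcal F_j)$ costs $\lesssim n^{-1/2}$. By (2) and (6),

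$$E(U_j|\mathcal F_j)=e_j\,\rho(\sigma_j)\int_0^1e^{-z^2\sigma_j^2v/2}\,dv+O(n^{-1/2}).$$

The function $\rho(y)\big(\int_0^1e^{-z^2y^2v/2}dv-1\big)$ and its derivative are $O(|z|)$, so Lemma 1 again gives a cost $\lesssim Ln^{-1/2}$. The choice $\rho\equiv1$ covers $\varphi^n-\varphi$. This proves (10).

*Step 3: integration.* We have $|\operatorname{sinc}(\xi/n)-1|\le n^{-1/2}$ for $|z|\le1$, and $|\operatorname{sinc}(\xi/n)|\le\min(1,n/|\xi|)$ always. Apply the Cauchy–Schwarz inequality at each frequency. The expected supremum of the difference between the two integrals in (9) is then

$$\lesssim\int_{|\xi|\le\sqrt n}\lambda Ln^{-1/2}\,d\xi+\int_{|\xi|>\sqrt n}\Big[\lambda Ln^{-1/2}\min\Big(1,\frac n{|\xi|}\Big)+\lambda^2\Big]d\xi\lesssim r_n.\qquad∎$$

*Proof of Theorem 1.* First, Lemma 3 with $X'=X$ extends to piecewise regular $X$. With probability arbitrarily close to one, a bounded number of pieces and finitely many processes $X^{(m)}$ suffice. Both sides of Lemma 3 split into sums over pairs of pieces, and the additive constants only change $b$. There are $O_P(1)$ rows $j$ for which $j,\dots,j+k$ straddle a break, and each contributes at most $n+1$ pairs.

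A vertical line of length at least $k$ starts at row $j+1$ of column $i$ exactly when

$$|x_i-x_j|>\varepsilon\quad\text{and}\quad|x_i-x_{j+l}|\le\varepsilon\quad(1\le l\le k).$$

Suppose $\max_{l\le k}|x_{j+l}-x_j|\le2\varepsilon_0$. Then the line is entered from below, meaning $x_j<x_i-\varepsilon$, exactly when $x_i-\varepsilon\in(x_j,x_j+m_j]$ with $m_j$ as in (i). Entries from above are described in the same way by $-X$.

By (5) and Markov's inequality, a row of a regular piece violates the bound $2\varepsilon_0$ with probability $O(1/n)$. Such rows, together with the rows at the edges of $w$, contribute $O_P(n)$ lines. Hence $N_k$ is the sum of $S(w,w,\varepsilon)$ for $X$ and for $-X$, up to $O_P(n)$. This gives the first formula of (3).

In case (ii) with $\delta=1$, we have $D=2S(w,w,\varepsilon)$, which gives the second formula. In the same case, with $h=n^{-1/2}$,

$$\int_{-\varepsilon}^{\varepsilon-h}S(w,w,b)\,db\le hR\le\int_{-\varepsilon-h}^{\varepsilon}S(w,w,b)\,db .$$

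The function $b\mapsto\int\ell_w(a)\ell_w(a+b)\,da$ is bounded by $\int\ell_{[0,1]}^2$, and its integral over $[-\varepsilon,\varepsilon]$ is $C$. This gives the third formula.

If $m$ intervals of length $\varepsilon_0$ cover the range of $X$, then $C\ge T^2/m$ by the Cauchy–Schwarz inequality. Also $\Lambda\le2\sup\sigma\int\ell_{[0,1]}^2$. So (4) follows from (3) and $I=N_1-N_2$. ∎

## 3. Analysis of market monitoring

Suppose an alarm is raised when LAM falls below a "normal" level. By (4), such a rule has the form $\sqrt n(1-\mathrm{LAM})>b_n$. If $b_n\to\infty$, it asymptotically never fires, whatever the volatility. If $b_n$ stays bounded, it fires with positive probability in a market where nothing changes.

**Proposition 1.** *Let $X=\sigma W$ with $\sigma$ constant. Fix $w=[0,T]$ and $\varepsilon>0$. For every $b$,*

$$\liminf_n P\big(\sqrt n(1-\mathrm{LAM})>b\big)>0.$$

*Proof.* By (4) and $C\le T^2$, it suffices to show that $\Gamma$ is unbounded. Let $\ell_1$ be the occupation density of $X$ on $[0,T/3]$, and let $\ell_3$ be that of $X-X_{2T/3}$ on $[2T/3,T]$. Put $\kappa(y)=\int\ell_1(a)\ell_3(a+y)\,da$. Then $\Gamma\ge\kappa(\varepsilon-X_{2T/3})$.

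For any $\delta>0$, both densities are supported in $[-\delta,\delta]$ with positive probability. On this event, $\kappa$ has integral $T^2/9$ and support in $[-2\delta,2\delta]$. Hence $\kappa\ge T^2/(36\delta)$ on a set of positive measure. Given the two path segments, $X_{2T/3}$ is a nondegenerate Gaussian variable. So $P(\Gamma\ge T^2/(36\delta))>0$. ∎

The shape factor can be measured from the plot itself, because $\sqrt n\,D/R$ estimates $\Gamma/C$. We therefore define the *corrected laminarity index*

$$\hat\sigma=\frac{(1-\mathrm{LAM})\,R}{c\,D}=\frac{I}{cD}.$$

It uses only observations inside the window. To monitor a volatility ceiling $\sigma_0$, raise an alarm when

$$I-c\sigma_0D>n\log^4n.\tag{11}$$

**Theorem 2.** *Let $X$ be piecewise regular and let $\varepsilon$ range over $[\varepsilon_0,\varepsilon_1]$.*

*(a) For each $\gamma>0$, $\hat\sigma=\bar\sigma+O_P(r_n)$ uniformly over the windows and thresholds with $\Gamma\ge\gamma$.*

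*(b) With probability tending to one, the following holds for all windows and thresholds simultaneously. Rule (11) does not fire if $\sigma\le\sigma_0$ throughout the window. It does fire if $\Lambda-\sigma_0\Gamma\ge2c^{-1}n^{-1/2}\log^4n$.*

*Proof.* Part (a) follows by division in (3). Also by (3),

$$I-c\sigma_0D=c\,n^{3/2}(\Lambda-\sigma_0\Gamma)+O_P(n\log^3n)$$

uniformly. Since $\Lambda\le\sigma_0\Gamma$ whenever $\sigma\le\sigma_0$ on $w$, part (b) follows. ∎

Even a constant volatility cannot be estimated from $n$ Gaussian increments at a minimax rate better than $n^{-1/2}$. The rate in (a) is therefore optimal up to logarithms.

The logarithms make (11) very conservative at moderate $n$. For one window and a constant-volatility normal regime, they can be replaced by a normal critical value. Fix $w=[0,1]$ and $\varepsilon>0$. For independent standard normal variables $Z_j$, define

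$$g_j^+=\min(Z_j^+,Z_{j+1}^-),\qquad g_j^-=\min(Z_j^-,Z_{j+1}^+),$$

$$v_1=\tfrac14\big(1-\tfrac2\pi\big)-3c^2,\qquad v_2=2E(g_1^+g_2^-)-3c^2,\qquad Q(y_+,y_-)=v_1(y_+^2+y_-^2)+2v_2y_+y_- .$$

Minima of adjacent returns also underlie the jump-robust volatility estimator of Andersen *et al.* [2012]. Under volatility $\sigma_0$, the predicted number of isolated points is $I_0=\sum_{i,j}\psi(x_j-x_i)$, where

$$\psi(y)=\mathbf 1\{|y|>\varepsilon\}\;P\Big(\Big|y+\frac{\sigma_0Z_1}{\sqrt n}\Big|\le\varepsilon<\Big|y+\frac{\sigma_0(Z_1+Z_2)}{\sqrt n}\Big|\Big).$$

The predicted laminarity is $\mathrm{LAM}_0=1-I_0/R$. Finally, put

$$\hat\ell^{\pm}_j=n^{-1/2}\#\{i:\ \pm(x_i-x_j)\in(\varepsilon,\varepsilon+n^{-1/2}]\},\qquad\hat\tau^2=\frac{\sigma_0^2}{n}\sum_jQ(\hat\ell^+_j,\hat\ell^-_j).$$

**Theorem 3.** *Let $X_t=X_0+\int_0^t\mu_u\,du+\sigma_0W_t$, where $\mu$ is progressively measurable and $\int_0^1\mu_u^2\,du<\infty$ almost surely. Then, stably with respect to the path of $X-X_0$,*

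$$\frac{I-I_0}{n}\ \Rightarrow\ \tau Z,\qquad\tau^2=\sigma_0^2\int_0^1Q\big(\ell_w(X_t+\varepsilon),\ell_w(X_t-\varepsilon)\big)\,dt,$$

*where $Z$ is standard normal and independent of the path. Moreover, $\hat\tau\to\tau$ in probability, and conditionally on $\Gamma>0$,*

$$\mathcal T_n=\frac{R\,(\mathrm{LAM}_0-\mathrm{LAM})}{n\hat\tau}\ \Rightarrow\ N(0,1).$$

*If instead $X$ is any piecewise regular process, then $|\mathcal T_n|\to\infty$ in probability on $\{\Gamma>0,\ \bar\sigma\ne\sigma_0\}$.*

*Proof.* The law of $X-X_0$ is absolutely continuous with respect to that of $\sigma_0W$ [Liptser and Shiryaev, 2001, Theorem 7.4]. Stable convergence and convergence in probability survive such a change of measure. So in Steps 1–3 we take $X=\sigma_0W$ and $Z_j=\sqrt n(W_{j/n}-W_{(j-1)/n})$.

*Step 1: forward and backward centering.* For $1\le j\le n-1$, let $P_j$ and $P_j'$ count the isolated points in row $j$ that lie in columns $i<j$ and $i>j$, respectively. Conditioning on the path up to time $(j-1)/n$ gives $P_j$ the mean $\sum_{i\le j-1}\psi(x_{j-1}-x_i)$. Conditioning on the increments after time $(j+1)/n$ gives $P_j'$ the mean $\sum_{i\ge j+1}\psi(x_{j+1}-x_i)$.

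Summed over $j$, these means equal $I_0$ apart from four boundary rows. Each such row has expectation $O(\sqrt n)$, because $\int\psi\lesssim n^{-1/2}$. Rows $0$ and $n$ contain $O_P(\sqrt n\log^2n)$ isolated points by Lemma 2. With probability tending to one, no diagonal point is isolated. Thus, up to $o_P(n)$, $I-I_0$ is the sum of the forward-centered $P_j$ and the backward-centered $P_j'$.

*Step 2: local times.* Outside an event of exponentially small probability, all steps of the series are at most $\varepsilon$. Then $P_j$ counts the earlier differences $x_i-x_{j-1}$ that lie in

$$\varepsilon+\sigma_0n^{-1/2}(Z_j-g_j^+,Z_j]\qquad\text{or}\qquad-\varepsilon+\sigma_0n^{-1/2}[Z_j,Z_j+g_j^-).$$

The past seen backwards from $x_{j-1}$ is a Brownian motion independent of $(Z_j,Z_{j+1})$. We use the following result [Borodin, 1986; Jacod, 1998]. If $B$ is a Brownian motion with occupation density $\ell^B$, the level $a$ is fixed, and $f$ is bounded and Borel with compact support, then

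$$n^{-1/2}\sum_{i\le nt}f\big(\sqrt n(B_{i/n}-a)\big)\to\ell^B_{[0,t]}(a)\int f$$

in probability, uniformly in $t\le1$.

From any starting point, the expected number of sampled visits to an interval of length $l/\sqrt n$ is $\lesssim1+l\sqrt n$. By the Markov property, the fourth moment is $\lesssim(1+l\sqrt n)^4$. So the convergence also holds in $L^2$, and we may integrate over $(Z_j,Z_{j+1})$ by dominated convergence. With $\alpha_t^\pm=\ell_{[0,t]}(X_t\pm\varepsilon)$, we obtain

$$\max_j\Big\|n^{-1/2}P_j-\sigma_0\sum_\pm g_j^\pm\,\alpha^\pm_{(j-1)/n}\Big\|_2\to0.$$

By time reversal, the same holds for $P'_j$ with $\beta^\pm_{(j+1)/n}$, where $\beta_t^\pm=\ell_{[t,1]}(X_t\pm\varepsilon)$.

We have $Eg_j^\pm=\frac14E(|Z_1|+|Z_2|-|Z_1+Z_2|)=c$. Applying (8) with $p=2$ to the centered errors, forwards and backwards, yields

$$\frac{I-I_0}n=\frac{\sigma_0}{\sqrt n}\sum_j\sum_\pm(g_j^\pm-c)\big(\alpha^\pm_{(j-1)/n}+\beta^\pm_{(j+1)/n}\big)+o_P(1).\tag{12}$$

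The same local time approximation gives $\max_j\|\hat\ell_j^\pm-\ell_w(x_j\pm\varepsilon)\|_2\to0$. Hence $\hat\tau\to\tau$.

*Step 3: the Gaussian limit.* The processes $\alpha^\pm$ and $\beta^\pm$ are continuous, both pathwise and in $L^2$, because Brownian local time is jointly continuous and has bounded fourth moments. Divide $[0,1]$ into $m$ equal blocks. In each block, replace $\alpha$ by its value at the left end and $\beta$ by its value at the right end. Apart from $O(m)$ negligible terms, this preserves the forward and backward centering. By (8), the $L^2$ error in (12) tends to zero as $n\to\infty$ and then $m\to\infty$.

The sequence $(Z_j,g_j^+-c,g_j^--c)$ is stationary and 1-dependent, so it satisfies the invariance principle. The map $(z_1,z_2)\mapsto(-z_2,-z_1)$ preserves $g^\pm$, so $E[g_j^\pm(Z_j+Z_{j+1})]=0$. The limit of the last two components is therefore independent of $W$. The first component converges to $W$ itself, which makes the convergence stable.

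Next, $E(g_j^\pm)^2=\frac14E\min(Z_1^2,Z_2^2)=\frac14(1-2/\pi)$, while $g_j^\pm g_{j+1}^\pm=0$ and $g_j^+g_j^-=0$. Hence the long-run variances equal $v_1$ and the long-run covariance equals $v_2$. For fixed $m$, the limit is thus conditionally centered Gaussian. Since $\alpha_t^\pm+\beta_t^\pm=\ell_w(X_t\pm\varepsilon)$, its conditional variance tends to $\tau^2$ as $m\to\infty$.

Given $Z_2$, the variables $g_1^+$ and $g_2^-$ are independent and identically distributed, and they vanish when $Z_2\ge0$. The Cauchy–Schwarz inequality gives $E(g_1^+g_2^-)\ge2c^2$, so $v_2>0$. Also $v_1\approx0.05$ is positive. Hence $\tau>0$ exactly when $\Gamma>0$, and the normal limit of $\mathcal T_n$ follows.

*Step 4: power.* Let $X$ be piecewise regular. For $|y|>\varepsilon$, up to a uniform exponentially small error, $\psi(y)=\psi_0(\sqrt n(|y|-\varepsilon))$, where

$$\psi_0(z)=P\big(\sigma_0Z_1\ge z>\sigma_0(Z_1+Z_2)\big),\qquad z>0.$$

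This function is continuous, has a Gaussian tail, and has integral $c\sigma_0$. Bound it above and below by step functions of mesh $\delta$, apply Lemma 3(ii) uniformly in $b$, and let $\delta\to0$. This gives $n^{-3/2}I_0\to c\sigma_0\Gamma$ in probability. By (3), $n^{-3/2}(I-I_0)\to c(\bar\sigma-\sigma_0)\Gamma$ on $\{\Gamma>0\}$. Lemma 2, applied on each piece, gives $\hat\tau=O_P(\log^2n)$. The claim follows. ∎

## 4. Conclusion

For a wide class of nonstationary prices with crashes, $1-\mathrm{LAM}$ is asymptotically a weighted volatility multiplied by an explicit shape factor. The vertical lines have a universal length distribution, so trapping time and laminarity carry the same limiting information.

This refines the conclusions of Piskun and Piskun [2011]. In their Table 2, $1-\mathrm{LAM}$ grows by factors between about 1.5 and 3.8 from the onset of instability to the critical point. By (4), such growth can come from higher percentage volatility, from a higher price level, or from the shape of the path. A decline of LAM is therefore not by itself evidence of instability. The corrected index $\hat\sigma$ removes the shape factor, and applying it to log-prices also removes the effect of the price level. It gives monitoring with vanishing false alarm probability, and $\mathcal T_n$ gives an asymptotically exact test of a constant-volatility regime.

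The results are high-frequency limits with a fixed threshold and embedding dimension one. They are approximations suited to thresholds of several one-step standard deviations, and we have not examined their accuracy on daily data. The central limit theorem is proved only for constant volatility. Strict currency pegs, where volatility vanishes, are outside the model.
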